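\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Un}{{\bf 1}}

\begin{document}

\title{Determining sets of Widder inequalities\\ for generalized Stieltjes functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized Stieltjes functions of order $\la>0$ are characterized by a doubly indexed family of differential inequalities $F_{n,k}f\ge 0$. Sokal asked which subfamilies suffice. We prove that a set of indices suffices if and only if it meets each of the four lines $n=0$, $n=1$, $k=0$, $k=1$ and $\min(n,k)$ is unbounded on it. We also find all the inequalities implied by an arbitrary subfamily, outside an explicit rectangle of indices in which the answer can depend on $\la$. Finally, we represent the functions satisfying the inequalities up to a finite order, and we compute the optimal factor within which they are approximated by generalized Stieltjes functions.
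\end{abstract}

\noindent 2020 {\sl Mathematics Subject Classification.} 44A15, 26A48, 26D10.

\smallskip

\noindent {\sl Keywords and phrases:} Generalized Stieltjes function, fundamental solution, operator monotone function, Widder condition.

\section{Introduction and statement of the results}

We study a family of linear differential inequalities on $(0,\infty)$. Functions are real and continuous on this half-line, and derivatives are taken in the sense of distributions. A distribution is called non-negative if it is a non-negative measure. We write $\NN=\{0,1,\ldots\}$ and $(a)_n=a(a+1)\cdots(a+n-1)$, and we fix $\la>0$.

A function $f$ is a generalized Stieltjes function of order $\la$ ($f\in\cS^\la$ for short) if
$$f(x)\;=\;a\;+\;\int_{[0,\infty)}\frac{\rho(dt)}{(x+t)^\la}$$
for some $a\ge0$ and some non-negative measure $\rho$. For $n,k\in\NN$, set
$$F_{n,k}f\;=\;(-1)^n\,x^{1-n-\la}\left(x^{n+k+\la-1}f^{(n)}\right)^{(k)}.$$
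Sokal proved in Theorem 2 of \cite{S} that $f\in\cS^\la$ if and only if $F_{n,k}f\ge0$ for all $n,k$. When $\la=1$, one has $F_{n,k}f=(-1)^n(x^kf)^{(n+k)}$ and the result is due to Widder. In that case Widder showed much more: it is enough to keep the indices
\begin{equation}\label{Wset}
(0,0),\ (0,1),\ (1,2),\ (2,3),\ \ldots
\end{equation}
See Theorem 12.5 in \cite{W1}, or Chapter VIII of \cite{W}.

In the remarks following his theorem, Sokal raised the problem of finding the subfamilies which are equivalent to the whole family. He noted that no analogue of (\ref{Wset}) was known for general $\la$, and that the question of finding other subfamilies was open even for $\la=1$. He also suggested a candidate for integer $\la$, and observed that for non-integer $\la$ an extension along Widder's lines would involve non-local operators.

Later work has described truncations of the family. Pedersen \cite{P} for $\la=1$, and Koumandos and Pedersen \cite{KP} for every $\la$, characterized the functions satisfying the inequalities in a strip $\NN\times\{0,\ldots,K\}$. Bondesson and Simon \cite{BS} treated the initial segments of (\ref{Wset}) for $\la=1$. All these truncations define cones strictly larger than $\cS^\la$, and to our knowledge Sokal's problem has remained open. The purpose of this paper is to solve it.

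\begin{definition}
For $A\subset\NN^2$, let $\cC_A$ be the cone of functions $f$ such that $F_{n,k}f\ge0$ for all $(n,k)\in A$. The set $A$ is called determining if $\cC_A=\cS^\la$. We say that $A$ implies $(n,k)$ if $F_{n,k}f\ge0$ for every $f\in\cC_A$.
\end{definition}

\begin{theorem}\label{Main}
A set $A\subset\NN^2$ is determining if and only if it meets each of the four lines
$$\{n=0\},\qquad\{n=1\},\qquad\{k=0\},\qquad\{k=1\}$$
and the function $\min(n,k)$ is unbounded on $A$.
\end{theorem}

The criterion does not involve $\la$, so that Widder's set (\ref{Wset}) is determining at every order. Far thinner sets will do. Indeed, fix any sequence with $n_j\to\infty$ and $k_j\to\infty$, however sparse or unbalanced. Then $f\in\cS^\la$ if and only if
$$f\ge0,\qquad (x^{\la+1}f')'\le0\qquad\mbox{and}\qquad F_{n_j,k_j}f\ge0\quad\mbox{for all }j.$$
No growth assumption is made on $f$. All the counterexamples in this paper are real-analytic, so the theorem is unchanged if one considers smooth functions only, as in \cite{S}.

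Our second result describes what an arbitrary set implies. Let $N_A$ be the least $N\in\NN$ such that the first coordinates of the points of $A$ include an even and an odd number not exceeding $N+1$, with $N_A=\infty$ if there is no such $N$. Define $K_A$ in the same way from the second coordinates. Thus $A$ meets the four lines exactly when $N_A=K_A=0$. We say that $(n',k')\in A$ \emph{covers} $(n,k)$ if
$$\big(\,n'=n\ \mbox{ or }\ n'>n\ge N_A\,\big)\qquad\mbox{and}\qquad\big(\,k'=k\ \mbox{ or }\ k'>k\ge K_A\,\big).$$

\begin{theorem}\label{Impl}
Let $A\subset\NN^2$ and suppose that $n\ge N_A$ or $k\ge K_A$. Then $A$ implies $(n,k)$ if and only if some point of $A$ covers $(n,k)$.
\end{theorem}

In particular, if $A$ meets the four lines, it implies exactly the indices lying coordinatewise below one of its points. The if part holds for all $(n,k)$. The only if part can fail in the rectangle $\{n<N_A,\ k<K_A\}$. We do not classify the implications inside this rectangle, and Section 5.4 shows that they can depend on $\la$.

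We next consider finitely many inequalities.

\begin{definition}
For $n,k\ge1$, we write $f\in\cS^\la_{n,k}$ if $f\ge0$, $F_{1,1}f\ge0$ and $F_{n,k}f\ge0$.
\end{definition}

By Theorem \ref{Impl}, such a function satisfies $F_{i,j}f\ge0$ for all $i\le n$ and $j\le k$. With $B$ the beta function and the convention $s_+^0=\Un_{\{s>0\}}$, introduce
$$\phi_{n,k}(y)\;=\;\frac1{B(\la,k)}\int_0^1(1-yu)_+^{n-1}(1-u)^{k-1}u^{\la-1}\,du,\qquad \tau\;=\;\left(\frac{B(\la,n)}{B(\la,k)}\right)^{1/\la}.$$
The function $\phi_{n,k}$ is positive and continuous on $[0,\infty)$. One has $\phi_{n,k}(0)=1$, and the substitution $u=s/y$ gives $\phi_{n,k}(y)\sim(y/\tau)^{-\la}$ at infinity. Hence
$$M_{n,k}\;=\;\sup_{y>0}\,(1+y/\tau)^\la\,\phi_{n,k}(y)$$
is finite.

\begin{theorem}\label{Rep}
Let $n,k\ge1$.

\smallskip

{\em (a)} One has $f\in\cS^\la_{n,k}$ if and only if
\begin{equation}\label{Repr}
f(x)\;=\;a\;+\;b\,x^{-\la}\;+\;\int_{(0,\infty)}\phi_{n,k}(x/t)\,\mu(dt)
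\end{equation}
for some $a,b\ge0$ and some non-negative measure $\mu$ integrating $1\wedge t^\la$. The triple $(a,b,\mu)$ is unique.

\smallskip

{\em (b)} For every $f\in\cS^\la_{n,k}$ there exists $g\in\cS^\la$ such that $g\le f\le M_{n,k}\,g$, and no smaller constant has this property. Moreover,
$$M_{n,n}\;=\;2^\la\,\frac{(n)_{n-1}}{(n+\la)_{n-1}}\qquad\mbox{and}\qquad M_{n,k}\;=\;1+\frac{\la(\la+1)}8\left(\frac1n+\frac1k\right)+O\left(\frac1{n^2}+\frac1{k^2}\right)$$
as $\min(n,k)\to\infty$.
\end{theorem}

Part (b) is a sharp quantitative form of the theorems of Widder and Sokal. For $\la=1$, it says that three inequalities, the last of them being $F_{n,n}f\ge0$, place $f$ within a factor $2n/(2n-1)$ of a Stieltjes function on the whole half-line.

The method comes from \cite{BS}, whose Theorem 1 is the case $\la=1$, $n=k-1$ of part (a). The idea there is to stop Widder's conditions at a finite order and to let the lower inequalities control the boundary behaviour of $f$. The top inequality can then be integrated, which leads to a representation along its fundamental solution. In \cite{BS}, the boundary behaviour is obtained by an induction passing through every lower index of (\ref{Wset}). The new observation is that one inequality of each parity is enough at each end of the half-line, whatever its other index. This is what allows arbitrary gaps.

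Two further ingredients are classical. The factorization of $F_{n,k}$ into first order operators, and the construction of its fundamental solution by convolution, belong to the theory of Hirschman and Widder \cite{HW}. Their representation theorems assume growth conditions, and under such conditions the if part of Theorem \ref{Main} is close to that theory. The lower bound in Theorem \ref{Rep}(b) uses a convexity theorem of Ball \cite{B}.

Theorems \ref{Impl}, \ref{Rep} and \ref{Main} are proved in Sections 2, 3 and 4 respectively. Section 5 contains examples, and the Appendix recalls Ball's argument in the form we need.

\section{Proof of Theorem \ref{Impl}}

Let $\theta=x\,d/dx$. Comparing the two sides on power functions, one finds
$$W_{n,k}\;:=\;x^nF_{n,k}\;=\;(-\theta)_n\,(\theta+\la)_k.$$
We will work with $W_{n,k}$, which defines the same inequality as $F_{n,k}$. It satisfies
\begin{equation}\label{Rec}
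\big(x^{-n}W_{n,k}f\big)'=-x^{-n-1}W_{n+1,k}f,\qquad\big(x^{\la+k}W_{n,k}f\big)'=x^{\la+k-1}W_{n,k+1}f.
\end{equation}
Setting $e_t(x)=(x+t)^{-\la}$, an induction based on (\ref{Rec}) gives the known formula (see \cite{S})
\begin{equation}\label{Atom}
W_{n,k}\,e_t(x)\;=\;(\la)_{n+k}\,\frac{x^n\,t^k}{(x+t)^{n+k+\la}}\cdot
\end{equation}
The involution $f^*(x)=x^{-\la}f(1/x)$ exchanges $-\theta$ and $\theta+\la$, so that
\begin{equation}\label{Sym}
W_{n,k}(f^*)\;=\;(W_{k,n}f)^*.
\end{equation}
Every statement about the first index hence has a counterpart for the second one.

We will use the multiplicative convolution $(u\star v)(x)=\int_0^\infty u(x/t)\,v(t)\,t^{-1}dt$, where $v(t)dt$ may be replaced by a measure. It commutes with $\theta$. By a \emph{regularization} of $f$ we mean $f\star\eta$, where $\eta\ge0$ is smooth, has compact support in $(0,\infty)$, and satisfies $\int\eta(t)t^{-1}dt=1$. If $f\in\cC_A$, its regularizations are smooth elements of $\cC_A$. They converge to $f$ locally uniformly as the support of $\eta$ shrinks to $\{1\}$.

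\subsection{Proof of the if part}

The following lemma says that the behaviour of $W_{n,k}f$ at infinity controls that of $f$, at a scale which does not depend on $k$.

\begin{lemma}\label{Hop}
Let $f$ be smooth and $c=n!\,(\la+n)_k$. Then, as $x\to\infty$,
$$\liminf\frac{W_{n,k}f(x)}{c\,x^n}\;\le\;\liminf\frac{(-1)^nf(x)}{x^n}\;\le\;\limsup\frac{(-1)^nf(x)}{x^n}\;\le\;\limsup\frac{W_{n,k}f(x)}{c\,x^n}\cdot$$
\end{lemma}

\proof By the general form of L'H\^opital's rule, for $u$ smooth and $p>0$ the lower and upper limits of $u/x^p$ lie between those of $u'/(px^{p-1})$. Take $u=x^{\la+j}W_{n,j}f$ and $p=\la+n+j$. By (\ref{Rec}), the lower and upper limits of $x^{-n}W_{n,j}f$ lie between those of $x^{-n}W_{n,j+1}f/(\la+n+j)$. Using this for $j=0,\ldots,k-1$ reduces the claim to the case $k=0$. Since $x^{-n}W_{n,0}f=(-1)^nf^{(n)}$, that case follows from the same rule with $u=(-1)^nf^{(n-p)}$ and $p=1,\ldots,n$.
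\endproof

\begin{proposition}\label{Desc}
Let $n,k,i,j\in\NN$ and suppose that $W_{i,j}f\ge0$.

\smallskip

{\em (a)} If $W_{n+1,k}f\ge0$ and $n-i\in2\NN$, then $W_{n,k}f\ge0$.

\smallskip

{\em (b)} If $W_{n,k+1}f\ge0$ and $k-j\in2\NN$, then $W_{n,k}f\ge0$.
\end{proposition}

\proof By (\ref{Sym}) and regularization, it suffices to prove (a) for $f$ smooth. Lemma \ref{Hop} applied to $(i,j)$ gives $\liminf(-1)^ix^{-i}f(x)\ge0$ as $x\to\infty$. Since $n-i$ is even and non-negative, we deduce
$$\liminf_{x\to\infty}\,(-1)^nx^{-n}f(x)\;\ge\;0.$$
By (\ref{Rec}), the function $x^{-n}W_{n,k}f$ is non-increasing. Let $\ell\in[-\infty,\infty)$ be its limit at infinity. Lemma \ref{Hop} applied to $(n,k)$ shows that $(-1)^nx^{-n}f(x)\to\ell/c$. Therefore $\ell\ge0$, and $W_{n,k}f\ge\ell x^n\ge0$.
\endproof

Suppose now that $(n',k')\in A$ covers $(n,k)$, and let $f\in\cC_A$. For every integer $m\ge N_A$, the set $A$ contains a point $(i,j)$ with $i\le m+1$ and $i$ of the same parity as $m$, that is, with $m-i\in2\NN$. If $n'>n$, we can hence apply Proposition \ref{Desc}(a) successively at $m=n'-1,\ldots,n$. In all cases we obtain $W_{n,k'}f\ge0$. If $k'>k$, Proposition \ref{Desc}(b) leads in the same way from $(n,k')$ to $(n,k)$. \qed

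\subsection{Proof of the only if part}

Suppose that no point of $A$ covers $(n,k)$. By (\ref{Sym}), we may assume $k\ge K_A$. We will construct $f\in\cC_A$ such that $W_{n,k}f(1)<0$.

\medskip

\noindent\emph{The case $n\ge N_A$.} Here every $(i,j)\in A$ satisfies $i<n$ or $j<k$. For $T>1$, set
$$f\;=\;T^{\la+n-1}\,e_T\;+\;T^{k-1}\,e_{1/T}\;-\;e_1.$$
For all $i,j\in\NN$ and $x>0$, formula (\ref{Atom}) gives
$$\frac{W_{i,j}e_T}{W_{i,j}e_1}=T^j\left(\frac{x+1}{x+T}\right)^{i+j+\la}\ge T^{-i-\la},\qquad\frac{W_{i,j}e_{1/T}}{W_{i,j}e_1}=T^{-j}\left(\frac{x+1}{x+1/T}\right)^{i+j+\la}\ge T^{-j}.$$
Thus the first term of $f$ compensates the third one when $i<n$, and the second term does so when $j<k$. This shows that $f\in\cC_A$. On the other hand,
$$\frac{W_{n,k}f(1)}{(\la)_{n+k}}\;\le\;\frac2T\;-\;2^{-(n+k+\la)},$$
which is negative for $T$ large.

\medskip

\noindent\emph{The case $n<N_A$.} Here every point $(n,j)\in A$ satisfies $j<k$. Moreover, the integers $i\le n+1$ which occur as first coordinates in $A$ all have the same parity. We will use that, for $l\in\NN$,
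$$W_{i,j}\,x^l\;=\;(-1)^i\frac{l!}{(l-i)!}\,(\la+l)_j\,x^l\quad\mbox{if }i\le l,\qquad W_{i,j}\,x^l=0\quad\mbox{if }i>l.$$
If none of these first coordinates has the parity of $n$, then $f=(-1)^{n+1}x^n$ belongs to $\cC_A$ and $W_{n,k}f<0$, as required.

Suppose finally that they all have the parity of $n$. For $\eps>0$, consider the polynomial
$$P(x)\;=\;(-1)^n\left(\eps\,x^{n+1}-x^n+n\,\eps^{-1}x^{n-1}\right).$$
Let $(i,j)\in A$, so that $i\neq n\pm1$. If $i\ge n+2$, then $W_{i,j}P=0$. If $i\le n-2$, then
$$W_{i,j}P\;=\;x^{n-1}\left(\eps\,c_{n+1}\,x^2-c_n\,x+n\,\eps^{-1}c_{n-1}\right)\qquad\mbox{with}\quad c_l=\frac{l!}{(l-i)!}\,(\la+l)_j.$$
This is non-negative, because
$$\frac{c_n^2}{c_{n-1}c_{n+1}}\;=\;\frac{n\,(n+1-i)}{(n+1)(n-i)}\times\frac{(\la+n)(\la+n+j-1)}{(\la+n-1)(\la+n+j)}\;\le\;\frac32\times2\;\le\;4n.$$
It remains to consider $i=n$. For every $j\in\NN$,
$$W_{n,j}P\;=\;n!\,(\la+n)_j\,x^n\left(\frac{\eps(n+1)(\la+n+j)}{\la+n}\,x\;-\;1\right).$$
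Fix $\eps$ so small that $W_{n,k}P(1)<0$. For $j<k$, the function $W_{n,j}P$ is non-negative on $[1/\eps,\infty)$ and bounded from below by $-Cx^n$, for some constant $C$. Now set
$$f\;=\;P\;+\;t^{1/2-k}\,e_t,\qquad 0<t<1.$$
By (\ref{Atom}), the added term satisfies all the inequalities. For $j<k$, its image under $W_{n,j}$ is at least $c\,t^{-1/2}x^n$ on $(0,1/\eps]$, where $c>0$ does not depend on $t$. Its image under $W_{n,k}$ is $O(t^{1/2})$ at $x=1$. For $t$ small we thus have $f\in\cC_A$ and $W_{n,k}f(1)<0$. \qed

\section{Proof of Theorem \ref{Rep}}

In this section we write $\phi=\phi_{n,k}$. Recall that the ratio of $\phi(y)$ to $1\wedge y^{-\la}$ is bounded away from zero and infinity.

\subsection{Proof of part (a)}

The functions $p_i(x)=x^i\Un_{\{x<1\}}$ and $q_j(x)=x^{-\la-j}\Un_{\{x>1\}}$ satisfy
$$(i-\theta)\,p_i\;=\;\delta_1\;=\;(\theta+\la+j)\,q_j.$$
For $0<\Re s<\la$, their Mellin transforms are $1/(s+i)$ and $1/(\la+j-s)$. Hence the continuous function
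$$G\;=\;p_0\star\cdots\star p_{n-1}\star q_0\star\cdots\star q_{k-1}$$
has Mellin transform $1/((s)_n(\la-s)_k)$. By Fubini's theorem,
$$\int_0^\infty y^{s-1}\phi(y)\,dy\;=\;\frac{B(s,n)\,B(\la-s,k)}{B(\la,k)}\;=\;\frac{\kappa}{(s)_n(\la-s)_k}\qquad\mbox{with}\quad\kappa=(n-1)!\,(\la)_k,$$
so that $\phi=\kappa\,G$. For $i\le n$ and $j\le k$, the operator $W_{i,j}$ removes from $G$ the factors $p_0,\ldots,p_{i-1}$ and $q_0,\ldots,q_{j-1}$. Therefore $W_{i,j}\phi\ge0$ and $W_{n,k}\phi=\kappa\,\delta_1$.

Let $f$ be given by (\ref{Repr}). It is continuous by dominated convergence. The functions $1$ and $x^{-\la}$ satisfy all the inequalities and are annihilated by $W_{n,k}$. Integrating against test functions, we obtain $f\in\cS^\la_{n,k}$ and
$$W_{n,k}f\;=\;\kappa\,x\,\mu(dx).$$
This determines $\mu$, and then $a$ and $b$.

Conversely, let $f\in\cS^\la_{n,k}$. By Theorem \ref{Impl}, one has $W_{i,j}f\ge0$ for all $i\le n$ and $j\le k$. In particular $f$ is non-negative and non-increasing, and hence bounded at infinity.

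Let $1\le i<n$ and $j\le k$. By (\ref{Rec}), the distribution $x^{-i}W_{i,j}f$ is a non-negative and non-increasing function. Let $\ell$ be its limit at infinity. For a regularization $f\star\eta$, the corresponding limit is $\ell\int t^{-i-1}\eta(t)dt$. Since $x^{-i}(f\star\eta)(x)\to0$, Lemma \ref{Hop} forces $\ell=0$. Integrating (\ref{Rec}) from $x$ to $\infty$, we obtain
$$W_{i,j}f\;=\;p_i\star W_{i+1,j}f\qquad\mbox{a.e.}$$
By (\ref{Sym}), we also have $W_{i,j}f=q_j\star W_{i,j+1}f$ a.e. for $i\le n$ and $1\le j<k$.

Boundary terms appear only in the last two integrations. The function $f$ is non-increasing, the function $x^\la W_{1,0}f$ is non-decreasing, and both are non-negative. Hence there exist $a,b\ge0$ such that
$$f\;=\;a+p_0\star W_{1,0}f\qquad\mbox{and}\qquad W_{1,0}f\;=\;\la\,b\,x^{-\la}+q_0\star W_{1,1}f\qquad\mbox{a.e.}$$
All terms being non-negative, Tonelli's theorem allows us to compose these identities. We find
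$$f\;=\;a+b\,x^{-\la}+G\star W_{n,k}f\qquad\mbox{a.e.},$$
which is (\ref{Repr}) for the measure $\mu=(\kappa x)^{-1}W_{n,k}f$. Since the integral is finite, $\mu$ integrates $1\wedge t^\la$. Both sides are then continuous, and equality holds everywhere. \qed

\subsection{Proof of part (b)}

For $y,z\ge0$ not both zero, set
$$H(y,z)\;=\;\left(\int_0^\infty(1-yu)_+^{n-1}(1-zu)_+^{k-1}\,u^{\la-1}\,du\right)^{-1/\la}.$$
This function is homogeneous of degree one. The next lemma is a case of the theorem of Ball mentioned in the introduction. Its proof is given in the Appendix.

\begin{lemma}\label{Ball}
The function $H$ is subadditive, and hence convex.
\end{lemma}

Since $\phi(y)=(H(0,1)/H(y,1))^\la$ and $\tau=H(0,1)/H(1,0)$, the lemma gives
\begin{equation}\label{Ratio}
r(y)\;:=\;(1+y/\tau)^\la\phi(y)\;=\;\left(\frac{H(y,0)+H(0,1)}{H(y,1)}\right)^\la\;\ge\;1.
\end{equation}
Thus $1\le r\le M_{n,k}$. If $f$ is given by (\ref{Repr}), the function
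$$g(x)\;=\;a+b\,x^{-\la}+\int_{(0,\infty)}\left(1+\frac x{\tau t}\right)^{-\la}\mu(dt)$$
therefore belongs to $\cS^\la$ and satisfies $g\le f\le M_{n,k}\,g$.

To prove optimality we take $f=\phi$. Suppose that $g\le\phi\le Mg$ with $g\in\cS^\la$. In the variable $u=y/(\tau+y)\in(0,1)$, one has
$$(1+y/\tau)^\la=(1-u)^{-\la}\qquad\mbox{and}\qquad(1+y/\tau)^\la e_t(y)=\big(\tau u+t(1-u)\big)^{-\la}.$$
Consequently $(1+y/\tau)^\la g(y)$ is a convex function of $u$. It is bounded by $r$, which tends to $1$ at both ends of the interval, so it is bounded by $1$ everywhere. We deduce $r\le M$, that is $M\ge M_{n,k}$.

If $n=k$, then $\tau=1$ and $H$ is symmetric. By convexity $H(y,1)\ge\frac{1+y}2H(1,1)$, so that $r$ is maximal at $y=1$. Hence
$$M_{n,n}\;=\;2^\la\,\frac{B(\la,2n-1)}{B(\la,n)}\;=\;2^\la\,\frac{(n)_{n-1}}{(n+\la)_{n-1}}\cdot$$

For the expansion of $M_{n,k}$ we use the estimate
$$e^s\,(1-s/m)_+^m\;=\;1-\frac{s^2}{2m}+O\left(\frac{s^3+s^4}{m^2}\right),\qquad s\ge0,\ m\ge1,$$
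in which the implied constant is absolute. For $s\le m/2$, the left-hand side equals $e^{-w}$ with $w=s^2/(2m)+O(s^3/m^2)$ and $0\le w\le s^2/m$, which gives the estimate. For $s>m/2$, the left-hand side lies in $[0,1]$, and both $1$ and $s^2/m$ are $O(s^3/m^2)$.

Let $n,k\ge2$, and set $\widetilde H(y,z)=H(y/(n-1),z/(k-1))$ and $\delta=n^{-2}+k^{-2}$. Multiplying two of the above estimates and integrating against $e^{-u}u^{\la-1}du$, we get
$$\frac{\widetilde H(y,z)^{-\la}}{\Gamma(\la)}\;=\;1-\frac{\la(\la+1)}2\left(\frac{y^2}n+\frac{z^2}k\right)+O(\delta)$$
uniformly on the segment $y+z=1$. On this segment $y-y^2=z-z^2=yz$. Hence, as $\min(n,k)\to\infty$,
$$\left(\frac{y\,\widetilde H(1,0)+z\,\widetilde H(0,1)}{\widetilde H(y,z)}\right)^\la\;=\;1+\frac{\la(\la+1)}2\;yz\left(\frac1n+\frac1k\right)+O(\delta)$$
uniformly. By (\ref{Ratio}) and homogeneity, the supremum of the left-hand side is $M_{n,k}$. The maximum of $yz$ being $1/4$, the proof is complete. \qed

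\section{Proof of Theorem \ref{Main}}

\subsection{Proof of the if part}

The inclusion $\cS^\la\subset\cC_A$ follows from (\ref{Atom}). Conversely, let $f\in\cC_A$. Since $N_A=K_A=0$ and $\min(n,k)$ is unbounded on $A$, every index is covered by a point of $A$. By Theorem \ref{Impl}, we have $f\in\cS^\la_{n,n}$ for all $n\ge1$. By Theorem \ref{Rep}(b), there exist $g_n\in\cS^\la$ converging pointwise to $f$. Write
$$g_n(x)\;=\;\int_{[0,\infty]}\left(\frac{1+t}{x+t}\right)^\la\nu_n(dt),$$
where the integrand is extended by continuity at $t=\infty$. The total masses $g_n(1)$ are bounded. Hence a subsequence of $\{\nu_n\}$ converges weakly on the compact set $[0,\infty]$, and its limit represents $f$. Thus $f\in\cS^\la$. \qed

\subsection{Proof of the only if part}

If $A$ misses the line $\{n=0\}$, then $\cC_A$ contains the function $-1$. If it misses $\{n=1\}$, then $\cC_A$ contains the function $x$. By (\ref{Sym}), the functions $-x^{-\la}$ and $x^{-\la-1}$ play the same role for $\{k=0\}$ and $\{k=1\}$. None of these four functions is in $\cS^\la$, so a determining set meets the four lines. By (\ref{Atom}), a determining set also implies $(m,m)$ for every $m$. By Theorem \ref{Impl}, it must then contain a point $(n,k)$ with $\min(n,k)\ge m$. \qed

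\section{Examples}

We first return to the sets considered in the literature, and then give two reformulations of our criterion. The last example concerns the rectangle excluded from Theorem \ref{Impl}.

\subsection{The sets of Widder and Sokal}

In (\ref{Wset}) one may keep the first three points together with any infinite set of the others, and this is true for every $\la>0$. More generally, Theorem \ref{Main} shows that no determining set is minimal.

For integer $\la$, Sokal suggested in Remark 3 of \cite{S} the set $\{(k-\la,k),\ k\ge\la\}$, probably completed by a few further points. This is correct, and we can say which points are needed. For $\la\ge2$, it is necessary and sufficient to add one point on the line $\{k=0\}$ and one on the line $\{k=1\}$.

For $\la=1$ and $k\ge2$, the $k$-Stieltjes functions of \cite{BS} are defined by the points of (\ref{Wset}) up to $(k-1,k)$. By Theorem \ref{Impl}, they form the cone $\cS^1_{k-1,k}$. The conditions lying strictly between $(1,2)$ and $(k-1,k)$ are therefore redundant, and such functions satisfy $(-1)^i(x^jf)^{(i+j)}\ge0$ for all $i\le k-1$ and $j\le k$.

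\subsection{Operator monotone functions}

By Loewner's theorem (see \cite{D}), a function $g$ is operator monotone on $(0,\infty)$ if and only if $g'\in\cS^2$. Fix a sequence of positive integers $n_j,k_j$ with $\min(n_j,k_j)\to\infty$.

\begin{proposition}
A function $g$ is operator monotone on $(0,\infty)$ if and only if
$$g'\ge0,\qquad(xg)'''\le0\qquad\mbox{and}\qquad(-1)^{n_j}\big(x^{k_j-1}g\big)^{(n_j+k_j)}\ge0\quad\mbox{for all }j.$$
\end{proposition}

\proof Take $\la=1$ and $f=g/x$. The conditions say that $f\in\cC_A$, where $A$ consists of $(0,1)$, $(1,2)$ and the points $(n_j,k_j)$. Here $N_A=0$ and $K_A=1$. By Theorem \ref{Impl}, the conditions are hence equivalent to $W_{n,k+1}f\ge0$ for all $n,k\in\NN$. Since $(\theta+1)f=g'$, we have $W_{n,k+1}f=(-\theta)_n(\theta+2)_k\,g'$. We conclude by Theorem \ref{Main} with $\la=2$.
\endproof

\subsection{Radial polyharmonic inequalities}

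Suppose that $2\la$ is an integer, and let $u(z)=f(|z|^2)$ on $\RR^d\setminus\{0\}$. In the variable $x=|z|^2$ the Laplacian acts as $4x^{-1}\theta(\theta+d/2-1)$. Iterating, we obtain
$$(-\Delta)^mu(z)\;=\;4^m\,F_{m,m}f(|z|^2)\qquad\mbox{when }\ d=2\la+2m.$$
Theorem \ref{Main} then has the following form. A non-negative function $f$ belongs to $\cS^\la$ if and only if $(-\Delta)^mu\ge0$ on $\RR^{2\la+2m}\setminus\{0\}$ for $m=1$ and for infinitely many other values of $m$.

\subsection{An implication which depends on the order}

Consider the set $A=\{(m,0),\,(0,m),\ m\ge3\}$. One has $N_A=K_A=2$, and no point of $A$ covers $(0,0)$.

\begin{proposition}
The set $A$ implies $(0,0)$ if $\la\ge12$, and does not imply $(0,0)$ if $\la\le1/2$.
\end{proposition}

\proof The polynomial $Q(u)=10u^3-15u^4+6u^5$ satisfies $Q(u)+Q(1-u)=1$. Integrate this identity against the beta law with parameters $(s,\la-s)$, where $0<s<\la$. The result is a polynomial identity in $s$, in which we substitute $s=-\theta$. By (\ref{Sym}), it reads
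$$f\;=\;Lf+\big(L(f^*)\big)^*\qquad\mbox{with}\quad L\;=\;\frac{10\,W_{3,0}}{(\la)_3}-\frac{15\,W_{4,0}}{(\la)_4}+\frac{6\,W_{5,0}}{(\la)_5}\cdot$$
If $f\in\cC_A$, then $-f'''$ is completely monotone. It is hence the Laplace transform of a non-negative measure $\nu$, and
$$Lf(x)\;=\;\frac{x^3}{(\la)_3}\int_{[0,\infty)}\left(10-\frac{15\,xt}{\la+3}+\frac{6\,x^2t^2}{(\la+3)(\la+4)}\right)e^{-xt}\,\nu(dt).$$
The quadratic polynomial is non-negative as soon as $15(\la+4)\le16(\la+3)$, that is $\la\ge12$. Since $f^*\in\cC_A$ as well, we obtain $f\ge0$.

For the second statement, take
\begin{eqnarray*}
f(x)&=&\la x-1+\la x^{-\la-1}-x^{-\la}+(1+x)^{-\la}\\
&=&\la x-1+\frac1{\Gamma(\la)}\int_0^\infty e^{-xt}\,t^{\la-1}\,(t-1+e^{-t})\,dt.
\end{eqnarray*}
The second expression shows that $W_{m,0}f\ge0$ for $m\ge2$, and the first one shows that $f^*=f$. Hence $f\in\cC_A$. However, $f(1)=2\la-2+2^{-\la}<0$ when $\la\le1/2$.
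\endproof

\section{Appendix}

We prove Lemma \ref{Ball} by the argument of \cite{B}, written so as to cover every $\la>0$. The function $E(y,z)=(1-y)_+^{n-1}(1-z)_+^{k-1}$ is log-concave on $[0,\infty)^2$, and
$$H(p)^{-\la}\;=\;\int_0^\infty E(up)\,u^{\la-1}\,du.$$
Fix two non-zero points $p,q\in[0,\infty)^2$. For $s\in(0,1)$, define $\alpha(s)$ and $\beta(s)$ by
$$\int_0^{\alpha(s)}E(up)\,u^{\la-1}du\;=\;s\,H(p)^{-\la},\qquad\int_0^{\beta(s)}E(uq)\,u^{\la-1}du\;=\;s\,H(q)^{-\la}.$$
These functions are increasing and continuously differentiable, with
$$\alpha'\alpha^{\la-1}E(\alpha p)=H(p)^{-\la}\qquad\mbox{and}\qquad\beta'\beta^{\la-1}E(\beta q)=H(q)^{-\la}.$$
Set $\gamma=\alpha\beta/(\alpha+\beta)$, $v=\gamma/\alpha$ and $w=\gamma/\beta$, so that $v+w=1$. Since $\gamma(p+q)=v\,\alpha p+w\,\beta q$, log-concavity and the arithmetic-geometric mean inequality give
$$E(\gamma(p+q))\;\ge\;E(\alpha p)^v\,E(\beta q)^w\qquad\mbox{and}\qquad\gamma'\;=\;v^2\alpha'+w^2\beta'\;\ge\;(v\alpha')^v\,(w\beta')^w.$$
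Using $\gamma=v\alpha=w\beta$, and the arithmetic-geometric mean inequality once more, we deduce
$$\gamma'\,\gamma^{\la-1}E(\gamma(p+q))\;\ge\;\left(\Big(\frac{H(p)}v\Big)^{v}\Big(\frac{H(q)}w\Big)^{w}\right)^{-\la}\;\ge\;\big(H(p)+H(q)\big)^{-\la}.$$
Integrating over $s\in(0,1)$ yields $H(p+q)^{-\la}\ge(H(p)+H(q))^{-\la}$, which is the required inequality. \qed

\end{document}
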